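\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Liv}{\rho_{\rm Liv}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf The range of the order of indeterminate\\[2mm] moment sequences}\\[6mm]
{\small\textbf{Abstract:}
We study which orders the Nevanlinna matrix of an indeterminate Hamburger moment problem can have when part of the data is prescribed. For the three decay exponents of lengths and angles introduced by Pruckner, Romanov and Woracek, we find the optimal upper bound on the whole parameter range and show that every smaller order occurs. Their bound turns out not to be sharp in general. When the lengths and the sizes of the angle steps are prescribed term by term, without any regularity, the possible orders fill a compact interval. We compute its right endpoint, and also the almost sure order for steps of random direction. Finally, every sequence of positive order is asymptotically equal to sequences of all orders between Liv\v sic's lower bound and $1$.}
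\end{flushleft}

\section{Introduction}

The solutions of an indeterminate Hamburger moment problem with moments $s=(s_n)_{n=0}^\infty$ are described by four entire functions, which form its Nevanlinna matrix. These functions have exponential type zero and a common order $\rho(s)\in[0,1]$, cf.\ \cite{Akh,BP}. The oldest estimate for this number is Liv\v sic's inequality \cite{Liv}
\begin{equation}\label{liv}
\rho(s)\geq\Liv(s):=\limsup_{n\to\infty}\frac{2n\ln n}{\ln s_{2n}}.
\end{equation}
Pruckner, Romanov and Woracek \cite{PRoW} found examples where it is strict. Their main theorem bounds $\rho(s)$ from above in terms of three exponents $\Delta_l^+,\Delta_\phi,\Lambda$ of the associated canonical system, see \eqref{old} below. The exponents measure the decay of the lengths, the decay of the angle steps, and the convergence of the angles. They left open whether the bound is sharp when $\Delta_l^++\Delta_\phi<2$, how $\Lambda$ affects the order, and what happens at the excluded point $(1,1,0)$.

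Several advances have been made since. Pruckner, Reiffenstein and Woracek \cite{PReW} obtained finer upper bounds from monotone majorants of the data. Langer, Reiffenstein and Woracek \cite{LRW} expressed the order of a completely known canonical system through a partition algorithm; this is our basic tool in Sections~2 and~3. Reiffenstein derived from it bounds for irregular data \cite{R2}. For regularly varying lengths and angle steps he showed that the order can depend on the directions of the steps, and identified the extreme cases \cite{R1}.

In this paper we prove three results. The first, Theorem~\ref{A}, is the optimal form of the main theorem of \cite{PRoW}. The orders compatible with given exponents form exactly the interval $[0,F(\Delta_l^+,\Delta_\phi,\Lambda)]$, where $F$ is an explicit function. No point is excluded, and the lengths need only decay on average. On an open set of parameters $F$ is smaller than the bounds which \cite{PRoW} and \cite{PReW} give for these data.

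The second result, Theorem~\ref{B}, dispenses with exponents and majorants. We fix arbitrary lengths and arbitrary sizes of the angle steps, and let only the directions vary. The resulting orders form a compact interval. Its right endpoint is given by a formula involving $\ell^1$-sums of the steps. The same formula with $\ell^2$-sums gives the order for almost all directions.

The third result, Theorem~\ref{C}, concerns \eqref{liv}. For \emph{every} $s$ with $\rho(s)>0$ and every $d\in[\Liv(s),1]$ there is an indeterminate sequence $s'$ of order $d$ with $s'_{2n}/s_{2n}\to1$. Thus \eqref{liv} is the only restriction that the asymptotics of such moments put on the order.

Sections~2, 3 and~4 are devoted to these three theorems, in this order. Section~4 is independent of the other two. We first fix the setting.

\subsection*{Moment sequences and Hamburger Hamiltonians}

\begin{definition}
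Let $(l_n)_{n=1}^\infty$ be a summable sequence of positive numbers, and let $(\phi_n)_{n=1}^\infty$ be real numbers with $\phi_{n+1}\not\equiv\phi_n\bmod\pi$. Put $x_n:=l_1+\dots+l_n$, $x_0:=0$, $L:=\lim x_n$ and $\xi_\phi:=(\cos\phi,\sin\phi)^T$. The function
\[
H(x):=\xi_{\phi_n}\xi_{\phi_n}^T,\qquad x\in[x_{n-1},x_n),
\]
is the (limit circle) \emph{Hamburger Hamiltonian} with \emph{lengths} $l_n$, \emph{angles} $\phi_n$ and \emph{nodes} $x_n$.
\end{definition}

\noindent
Let $J:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The monodromy matrix $W(z)$ maps $y(0)$ to $y(L)$ for the solutions of $y'=zJHy$, and $\rho(H)$ denotes its order. Up to normalisations which do not affect the order, Hamburger Hamiltonians correspond to indeterminate moment sequences, and then $\rho(H)=\rho(s)$, cf.\ \cite{Kac}. The off-diagonal Jacobi parameters of $s$ are
\begin{equation}\label{jac}
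b_n=\big(\sqrt{l_nl_{n+1}}\,|\sin(\phi_{n+1}-\phi_n)|\big)^{-1}.
\end{equation}
We write $X\lesssim Y$ if $X\leq cY$ with a constant $c$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Further, $x_+:=\max\{x,0\}$, and $|I|$ is the Lebesgue measure of $I$.

\section{The optimal estimate in terms of decay exponents}

We compute orders by counting intervals.

\begin{definition}
Fix the lengths. A \emph{kernel} is a family $w=(w_{jk})_{1\leq j<k}$ of numbers in $[0,1]$. For an interval $I\subseteq[0,L]$ put $l_j(I):=|I\cap[x_{j-1},x_j)|$ and
\[
D_w(I):=\Big(\sum_{j<k}l_j(I)l_k(I)w_{jk}^2\Big)^{1/2}.
\]
Let $\kappa_w(r;I)$ be the largest number of non-overlapping subintervals $I'$ of $I$ with $D_w(I')\geq1/r$. Set $\kappa_w(r):=\kappa_w(r;[0,L])$ and
\[
\rho[w]:=\inf\big\{p>0:\kappa_w(r)={\rm O}(r^p)\big\}.
\]
For $w_{jk}=|\sin(\phi_j-\phi_k)|$ we write $D_H$ and $\kappa_H$.
\end{definition}

\noindent
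The Cauchy--Binet formula gives $D_H(I)^2=\det\int_IH$. For any kernel, $D_w(I)$ increases with $I$, is at most $|I|$, and vanishes unless $I$ has a node in its interior. This yields two rules which we use throughout.
\begin{enumerate}[(K1)]
\item $\kappa_w(r;I)$ exceeds neither $r|I|$ nor the number of interior nodes of $I$.
\item If $I$ is cut into intervals $I_1,\dots,I_m$, then $\kappa_w(r;I)\leq m-1+\sum_i\kappa_w(r;I_i)$.
\end{enumerate}
The next lemma is due to Langer, Reiffenstein and Woracek \cite[\S5]{LRW}, and the method for the upper estimate goes back to Romanov \cite{Rom}. We include a direct proof. It applies also when consecutive angles are allowed to coincide.

\begin{lemma}\label{count}
We have $\rho(H)=\inf\{p>0:\kappa_H(r)={\rm O}(r^p)\}$.
\end{lemma}
\begin{proof}
For $S\in{\rm SL}_2(\bb R)$ the substitution $y=Su$ replaces $H$ by $\tilde H:=S^THS$ and preserves the form $q:=iy^*Jy$.

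Let $|z|=r$. Cut $[0,L]$ into at most $\kappa_H(r)+1$ intervals $I$ with $D_H(I)\leq1/r$. The eigenvalues $a\geq b$ of $\int_IH$ satisfy $a\leq L$ and $ab\leq r^{-2}$. If $a\leq1/r$, let $S$ be the identity. Otherwise let $S$ scale the two eigendirections by $(ra)^{-1/2}$ and $(ra)^{1/2}$. In both cases $\int_I\tr\tilde H\leq2/r$. Gr\"onwall's lemma gives
\[
\|W(z)\|\leq\big(e^2\max\{1,rL\}\big)^{\kappa_H(r)+1}.
\]

Now let $z=ir$, and take a solution with $|y(0)|=q(0)=1$. Then $q'=2r\,y^*Hy\geq0$. If $I=[x,x']$ has $D_H(I)=1/(8r)$, choose $S$ such that $\int_I\tilde H$ is $1/(8r)$ times the identity. By Gr\"onwall's lemma $|u-u(x)|\leq(e^{1/4}-1)|u(x)|$ on $I$, and hence
\[
\Big(\int_Iu^*\tilde Hu\Big)^{1/2}\geq\frac{1-\sqrt2(e^{1/4}-1)}{\sqrt{8r}}\,|u(x)|\geq\frac{|u(x)|}{2\sqrt{8r}}.
\]
Since $q\leq|u|^2$, we get $q(x')\geq\frac{17}{16}q(x)$. Therefore
$\|W(ir)\|^2\geq q(L)\geq(17/16)^{\kappa_H(8r)}$.
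\end{proof}

\subsection{The bound}

The following exponents were introduced in \cite[Definition~2.4]{PRoW}. We use the convention $\sup\emptyset=0$.

\begin{definition}
For a Hamburger Hamiltonian set
\begin{align*}
\Delta_l&:=\sup\{\tau\geq0:l_n={\rm O}(n^{-\tau})\},\qquad\Delta_l^+:=\max\{1,\Delta_l\},\\
\Delta_\phi&:=\sup\Big\{\tau\geq0:\sum_{j=n}^{2n-1}|\sin(\phi_{j+1}-\phi_j)|={\rm O}(n^{1-\tau})\Big\},
\end{align*}
and, if $\Delta_l<\infty$,
\[
\Lambda:=\sup_{\psi\in\bb R}\,\sup\Big\{\tau\geq0:\sum_{j\geq n}l_j|\sin(\phi_j-\psi)|={\rm O}(n^{1-\Delta_l^+-\tau})\Big\}.
\]
\end{definition}

\noindent
One always has $\Lambda\geq\Delta_\phi-1$, cf.\ \cite[Lemma~2.6]{PRoW}. Accordingly, we call a real triple $(\alpha,\beta,\lambda)$ \emph{admissible} if $\alpha\geq1$, $\beta\geq0$ and $\lambda\geq(\beta-1)_+$. Put $F(1,1,0):=1$, and for all other admissible triples
\begin{equation}\label{F}
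F(\alpha,\beta,\lambda):=
\begin{cases}
\dfrac{1-\beta}{\alpha-\beta+\lambda/2},&2\alpha+\beta+\lambda<3,\\[3mm]
\dfrac2{2\alpha+\beta+\lambda},&2\alpha+\beta+\lambda\geq3,\ \lambda\geq\beta,\\[3mm]
\dfrac{1-\beta+\lambda}{\alpha-\beta+2\lambda},&2\alpha+\beta+\lambda\geq3,\ \lambda<\beta,\ \alpha+\beta<2,\\[3mm]
\dfrac1{\alpha+\beta},&\lambda<\beta,\ \alpha+\beta\geq2.
\end{cases}
\end{equation}

\begin{theorem}\label{A}
Let $(\alpha,\beta,\lambda)$ be admissible.
\begin{enumerate}[$(i)$]
\item Let $H$ be a Hamburger Hamiltonian. Assume that for each $\epsilon>0$ there is $\psi\in\bb R$ with
\begin{equation}\label{hyp}
\begin{gathered}
\sum_{j\geq n}l_j\lesssim n^{1-\alpha+\epsilon},\qquad
\sum_{j=n}^{2n-1}|\sin(\phi_{j+1}-\phi_j)|\lesssim n^{1-\beta+\epsilon},\\
\sum_{j\geq n}l_j|\sin(\phi_j-\psi)|\lesssim n^{1-\alpha-\lambda+\epsilon}.
\end{gathered}
\end{equation}
Then $\rho(H)\leq F(\alpha,\beta,\lambda)$.
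\item For each $d\in[0,F(\alpha,\beta,\lambda)]$ there is a Hamburger Hamiltonian $H$ with $(\Delta_l^+,\Delta_\phi,\Lambda)=(\alpha,\beta,\lambda)$ and $\rho(H)=d$.
\end{enumerate}
\end{theorem}

\noindent
If the exponents of $H$ are finite, they satisfy \eqref{hyp}, so
\[
\rho(H)\leq F(\Delta_l^+,\Delta_\phi,\Lambda).
\]
If one of them is infinite, then $\Delta_l=\infty$ or $\Lambda=\infty$. Letting $\alpha\to\infty$ or $\lambda\to\infty$ in $(i)$, with $\beta=0$, gives $\rho(H)=0$.

The two parts of the theorem are proved in \S2.2 and \S2.3. We first compare it with the known bounds.

\begin{remark}
For $(\Delta_l^+,\Delta_\phi,\Lambda)=(\alpha,\beta,\lambda)\neq(1,1,0)$, the bound of \cite[Theorem~2.7]{PRoW} is
\begin{equation}\label{old}
\frac1{\alpha+\beta}\ \text{ if }\alpha+\beta\geq2,\qquad
\max\Big\{\frac1{\alpha+\beta},\frac{1-\beta+\lambda/2}{\alpha-\beta+\lambda}\Big\}\ \text{ if }\alpha+\beta<2.
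\end{equation}
Comparison with \eqref{F} shows that the first of these is sharp only for $\lambda\leq\beta$, and the second only for $\lambda=0$. At $(1,\frac12,\frac12)$, for instance, $\frac34$ is replaced by $\frac23$. At $(1,1,0)$ every order in $[0,1]$ occurs.

The estimate \cite[Corollary~2.5]{PReW} uses pointwise bounds for lengths and steps, and tails of $\sum l_j\sin^2(\phi_j-\psi)$. Suppose such pointwise bounds hold with exponents $\alpha,\beta$, and estimate the tails by \eqref{hyp}. The result is \eqref{old} for $\lambda\leq2\beta$, and $1/(\alpha+\lambda/2)$ for $\lambda>2\beta$. The latter value exceeds $F$ whenever $\beta>0$. The third line of \eqref{F} does follow from that corollary if one also makes the stronger assumption $|\sin(\phi_j-\psi)|\lesssim j^{-\lambda}$.
\end{remark}

\noindent
The function $F$ comes from an extremal problem. Put
\[
h(t,\gamma):=\alpha-1+t+\tfrac12\gamma+\tfrac12\max\{\gamma,\lambda\},\qquad g(t):=(t+\beta-1)_+.
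\]

\begin{lemma}\label{var}
For admissible $(\alpha,\beta,\lambda)\neq(1,1,0)$ we have
\[
F(\alpha,\beta,\lambda)=\max_{0<t\leq1}\frac t{h(t,g(t))}.
\]
\end{lemma}
\begin{proof}
The denominator equals
\[
\begin{cases}
t+(\alpha-1+\lambda/2),&t\leq1-\beta,\\
\frac32t+\frac12(2\alpha+\beta+\lambda-3),&1-\beta\leq t\leq1-\beta+\lambda,\\
2t+(\alpha+\beta-2),&t\geq1-\beta+\lambda.
\end{cases}
\]
On each piece the quotient is nondecreasing if the constant term is nonnegative, and decreasing otherwise. The first constant term is nonnegative, and the second is at least as large as the third. In the four cases of \eqref{F} the maximum is therefore attained at $t=1-\beta$, $1$, $1-\beta+\lambda$ and $1$, respectively.
\end{proof}

\subsection{Proof of Theorem~\ref{A}, $(i)$}

If $(\alpha,\lambda)=(1,0)$, then $F=1$ and there is nothing to prove. So let $c:=\alpha-1+\lambda/2>0$. Fix $\epsilon\in(0,c/2)$ and a corresponding $\psi$. For an interval $I$ put
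\[
V(I):=\sum_{x_j\in\operatorname{int}I}|\sin(\phi_{j+1}-\phi_j)|,\qquad
A(I):=\sum_jl_j(I)|\sin(\phi_j-\psi)|,
\]
and $\omega(I):=\min\{1,V(I)\}$. The function $|\sin(\phi-\phi')|$ is a metric on $\bb R/\pi\bb Z$. Hence, if $l_j(I)l_k(I)>0$, the number $|\sin(\phi_j-\phi_k)|$ is at most $\omega(I)$, and also at most $|\sin(\phi_j-\psi)|+|\sin(\phi_k-\psi)|$. We apply the first estimate to one factor of $\sin^2(\phi_j-\phi_k)$, and either estimate to the other. This gives
\begin{equation}\label{key}
D_H(I)^2\leq|I|\,\omega(I)\min\big\{|I|\,\omega(I),A(I)\big\}.
\end{equation}

Let $n\geq2$ and $B_n:=[x_{n-1},x_{2n-1}]$, and assume that $N:=\kappa_H(r;B_n)\geq1$. By (K1), $N=n^t$ with $t\in[0,1]$. Take $N$ non-overlapping intervals in $B_n$ with $D_H\geq1/r$. Each of the quantities $|I|$, $V(I)$, $A(I)$ exceeds $4/N$ times its value on $B_n$ for fewer than $N/4$ of them. So one of the intervals satisfies
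\[
|I|\lesssim n^{1-\alpha-t+\epsilon},\qquad\omega(I)\lesssim n^{-g(t)+\epsilon},\qquad A(I)\lesssim n^{1-\alpha-\lambda-t+\epsilon}.
\]
Now \eqref{key} yields $r\gtrsim n^{h-2\epsilon}$, where $h:=h(t,g(t))$. We have $h\geq c$, and $h\geq t/F$ by Lemma~\ref{var}. Thus $h-2\epsilon\geq(1-2\epsilon/c)\,t/F$, and
\[
\kappa_H(r;B_n)\lesssim r^{F/(1-2\epsilon/c)}
\]
uniformly in $n$.

By \eqref{key} we also have $D_H([x_{n-1},L])\lesssim n^{-c+\epsilon}$. Hence $\kappa_H(r;[x_{n-1},L])=0$ for some $n=2^m$ with $m={\rm O}(\ln r)$. Cut $[0,L]$ into $B_1,B_2,B_4,\dots,B_{2^{m-1}}$ and this tail. By (K2),
\[
\kappa_H(r)={\rm O}\big(r^{F/(1-2\epsilon/c)}\ln r\big).
\]
Apply Lemma~\ref{count} and let $\epsilon\to0$.\qed

\subsection{Proof of Theorem~\ref{A}, $(ii)$}

We place very sparse blocks, on which \eqref{key} is essentially an equality, on a background of negligible lengths.

\medskip\noindent\textit{Step 1: Parameters.}
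Let $n_i:=2^{2^i}$ for $i\geq2$. If $i$ is odd or $d=0$, put $(t_i,\gamma_i):=(0,\lambda)$. For even $i$ and $d>0$ there are two cases.
\begin{itemize}
\item[---] If $(\alpha,\beta,\lambda)\neq(1,1,0)$, fix a maximiser $t$ in Lemma~\ref{var}. Since $d\leq F$ and $h(t,\cdot)$ is continuous and tends to $\infty$, there is $\gamma\geq g(t)$ with $t=d\,h(t,\gamma)$. Put $(t_i,\gamma_i):=(t,\gamma)$.
\item[---] If $(\alpha,\beta,\lambda)=(1,1,0)$, put $t_i:=(\ln n_i)^{-1/2}$ and $\gamma_i:=(1/d-1)t_i$.
\end{itemize}
With $h_i:=h(t_i,\gamma_i)$ we have in all cases
\begin{equation}\label{par}
t_i\leq dh_i,\qquad\limsup_{i\to\infty}(t_i-\gamma_i)\leq1-\beta.
\end{equation}
If $d>0$, then along even $i$ we have moreover
\begin{equation}\label{par2}
t_i=dh_i,\qquad\ln\ln n_i={\rm o}(t_i\ln n_i).
\end{equation}

\noindent\textit{Step 2: The Hamiltonian.}
Write $n=n_i$ and $N_i:=\lceil n^{t_i}/2\rceil$. Split the $i$-th \emph{block} $\{n,\dots,2n-1\}$ into $2N_i$ runs of consecutive indices whose sizes differ by at most one. Each run has $\asymp n^{1-t_i}$ elements. Set
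\[
(l_j,\phi_j):=
\begin{cases}
\big(n^{-\alpha}/\ln n,\ 0\big)&\text{on odd-numbered runs},\\
\big(n^{-\alpha-(\lambda-\gamma_i)_+}/\ln n,\ n^{-\gamma_i}\big)&\text{on even-numbered runs}.
\end{cases}
\]
In the \emph{gaps} outside the blocks put $l_j:=e^{-j}$, and let $\phi_j:=0$ for odd $j$ and $\phi_j:=j^{-\beta}$ for even $j$. Coinciding consecutive angles will be removed in Step~5. Note that
\begin{equation}\label{tail}
\sum_{j\geq n_i}l_j\lesssim2^{-i}.
\end{equation}

\noindent\textit{Step 3: The exponents.}
Clearly $\Delta_l=\alpha$. If $[m,2m]$ meets no block, then $\sum_{j=m}^{2m-1}|\sin(\phi_{j+1}-\phi_j)|\asymp m^{1-\beta}$. If it meets the $i$-th block, then $m\asymp n_i$ and this sum is $\lesssim m^{1-\beta}+n_i^{t_i-\gamma_i}$. By \eqref{par}, $\Delta_\phi=\beta$.

The $i$-th block contributes $\asymp n_i^{1-\alpha-\max\{\lambda,\gamma_i\}}/\ln n_i$ to $\sum l_j|\sin\phi_j|$, and $\gamma_i=\lambda$ for odd $i$. So $\psi=0$ gives the value $\lambda$ in the definition of $\Lambda$. For $\psi\not\equiv0\bmod\pi$ the odd-numbered runs contribute $\gtrsim n_i^{1-\alpha}/\ln n_i$, which gives the value $0$. Thus $\Lambda=\lambda$.

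\medskip\noindent\textit{Step 4: The order.}
Let $n=n_i$, and let $O$ and $E$ be the parts of $B_n$ belonging to the odd- and even-numbered runs. For $I\subseteq B_n$,
\[
D_H(I)=\sqrt{|I\cap O|\,|I\cap E|}\;\sin(n^{-\gamma_i}).
\]
On the union of two adjacent runs this is $\asymp n^{-h_i}/\ln n$. Hence $\kappa_H(Cn^{h_i}\ln n)\geq n^{t_i}/2$ with a constant $C$. If $d>0$, then \eqref{par2} gives $\rho(H)\geq d$.

By the Cauchy--Schwarz inequality, the sum of $D_H(I)$ over non-overlapping intervals in $B_n$ is at most $D_H(B_n)\lesssim n^{t_i-h_i}$. Fewer than $2N_i$ of its terms are nonzero. Using \eqref{par} and $d\leq1$, we get
\[
\kappa_H(r;B_n)\lesssim n^{t_i}\min\{1,rn^{-h_i}\}\leq n^{t_i-dh_i}r^d\leq r^d.
\]
In a gap, the indices $j>1+\ln r$ have total length less than $1/r$. So each gap contributes ${\rm O}(\ln r)$, by (K1) and (K2). By \eqref{tail}, what remains after the first ${\rm O}(\ln r)$ blocks and gaps is shorter than $1/r$. Therefore $\kappa_H(r)={\rm O}((r^d+\ln r)\ln r)$, and $\rho(H)=d$.

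\medskip\noindent\textit{Step 5: Separating the angles.}
Change each $\phi_j$ by at most $e^{-j}$ so that consecutive angles differ modulo $\pi$. The resulting Hamburger Hamiltonian $H'$ has the same exponents. For $I\subseteq[x_m,L]$, the triangle inequality in $\ell^2$ gives $|D_H(I)-D_{H'}(I)|\leq2e^{-m}L$. Taking $m=\lceil\ln(4rL)\rceil$ we obtain $\kappa_{H'}(r)\leq\kappa_H(2r)+{\rm O}(\ln r)$, and the same with $H$ and $H'$ exchanged. So $\rho(H')=d$.\qed

\section{Prescribed lengths and angle steps}

Fix any summable sequence of lengths $l_n>0$ and any numbers $\theta_n\in(0,\frac\pi2]$. We consider all Hamburger Hamiltonians with these lengths and with
\[
|\sin(\phi_{n+1}-\phi_n)|=\sin\theta_n,\qquad n\in\bb N.
\]
By \eqref{jac}, this amounts to fixing the lengths and the off-diagonal Jacobi parameters.

Put $\eta_n:=\min\{\theta_n,\frac\pi2-\theta_n\}\in[0,\frac\pi4]$. Let $\chi_n:=1$ if $\theta_n>\frac\pi4$, and $\chi_n:=0$ otherwise. Up to a common rotation of all angles, the Hamiltonians in question are the $H_\sigma$, $\sigma\in\Sigma:=\{-1,1\}^{\bb N}$, with
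\[
\phi_1:=0,\qquad\phi_{n+1}:=\phi_n+\tfrac\pi2\chi_n+\sigma_n\eta_n.
\]
We give $\Sigma$ the product topology, and write $D_\sigma,\kappa_\sigma$ for $D_{H_\sigma},\kappa_{H_\sigma}$.

\begin{definition}
For $q=1,2$ define a kernel $w^{(q)}$ by
\[
w^{(q)}_{jk}:=
\begin{cases}
1,&\chi_j+\dots+\chi_{k-1}\text{ odd},\\
\min\big\{1,(\eta_j^q+\dots+\eta_{k-1}^q)^{1/q}\big\},&\chi_j+\dots+\chi_{k-1}\text{ even}.
\end{cases}
\]
\end{definition}

\begin{theorem}\label{B}
For all sequences $(l_n)$ and $(\theta_n)$ as above, the following hold.
\begin{enumerate}[$(i)$]
\item $\rho(H_\sigma)\leq\rho[w^{(1)}]$ for all $\sigma$, with equality on a residual subset of $\Sigma$.
\item If the $\sigma_n$ are independent symmetric random signs, then $\rho(H_\sigma)=\rho[w^{(2)}]$ almost surely.
\item The set $\{\rho(H_\sigma):\sigma\in\Sigma\}$ is a compact interval, possibly a single point.
\end{enumerate}
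\end{theorem}

\noindent
Thus $\rho[w^{(1)}]$ is the best upper bound for each individual pair of sequences. The numbers $\rho[w^{(q)}]$ are convergence exponents of explicit series. To see this, let $\mathcal D$ be the family of intervals
\[
\big[m2^{-n}L,(m+2)2^{-n}L\big],\qquad n\geq1,\quad0\leq m\leq2^n-2.
\]
Dyadic sums of a similar kind occur in the Schatten class estimates of \cite{AJPR}.

\begin{lemma}\label{dyad}
For every kernel, $\rho[w]=\inf\big\{p>0:\sum_{I\in\mathcal D}D_w(I)^p<\infty\big\}$.
\end{lemma}
\begin{proof}
The right side is the growth exponent of $N(r):=\#\{I\in\mathcal D:D_w(I)\geq1/r\}$. Only ${\rm O}(\ln r)$ generations $n$ contribute to $N(r)$, and each consists of two non-overlapping families. So $N(r)={\rm O}(\kappa_w(r)\ln r)$. Conversely, each interval $I'$ lies in some $I\in\mathcal D$ with $|I|\leq4|I'|$. One $I$ serves in this way for at most four non-overlapping intervals. So $\kappa_w(r)\leq4N(r)$.
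\end{proof}

\subsection{Proof of Theorem~\ref{B}}

Both lower estimates are obtained by choosing the signs at random. We use the Paley--Zygmund method, cf.\ \cite{Kah}.

\begin{lemma}\label{mom}
Let $a_1,\dots,a_m\in[0,\frac\pi4]$ and $\chi\in\bb Z$. Let $\tau_i$ be independent symmetric signs, and $Y:=\sin^2(\frac\pi2\chi+\sum\tau_ia_i)$. Put $v:=1$ for odd $\chi$, and $v:=\min\{1,\sum a_i^2\}$ for even $\chi$. Then
\[
\tfrac25v\leq\bb EY\leq(\bb EY^2)^{1/2}\leq2v.
\]
\end{lemma}
\begin{proof}
We have $\bb EY=\frac12(1-(-1)^\chi\prod\cos2a_i)$ and $0\leq\cos2a_i\leq e^{-2a_i^2}$. For odd $\chi$ it follows that $\bb EY\geq\frac12$, while $Y\leq1$. For even $\chi$ we get $\bb EY\geq\frac12(1-e^{-2v})\geq\frac25v$. The upper estimate then follows from $Y\leq1$ and $\bb E(\sum\tau_ia_i)^4\leq3(\sum a_i^2)^2$.
\end{proof}

\noindent\textit{Step 1: Two random choices of signs.}
Let $\bb P_2$ be the law of independent symmetric signs. To define $\bb P_1$, split $\bb N$ from left to right into maximal groups of consecutive indices with $\sum\eta_n\leq\frac\pi4$; there may be a last, infinite group. Let $\sigma$ be constant on each group, with independent symmetric values on different groups. We claim that $Y_{jk}:=\sin^2(\phi_j-\phi_k)$ satisfies
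\begin{equation}\label{two}
\tfrac1{10}\big(w_{jk}^{(q)}\big)^2\leq\bb E_qY_{jk}\leq(\bb E_qY_{jk}^2)^{1/2}\leq2\big(w_{jk}^{(q)}\big)^2,\qquad q=1,2.
\end{equation}
For $q=2$ this is Lemma~\ref{mom}. For $q=1$ the upper estimate holds because
\begin{equation}\label{det}
|\sin(\phi_j-\phi_k)|\leq w_{jk}^{(1)}\qquad\text{for every }\sigma.
\end{equation}
For the lower estimate apply Lemma~\ref{mom} to the sums $a_i$ of the $\eta_n$ over the intersections of the groups with $\{j,\dots,k-1\}$. If at most three groups occur, then $\sum a_i^2\geq\frac13(\sum a_i)^2$. Otherwise two consecutive groups occur in full. Their joint sum exceeds $\frac\pi4$, so $\sum a_i^2\geq\pi^2/32>\frac14$. In both cases $v\geq\frac14(w_{jk}^{(1)})^2$, and \eqref{two} follows.

\medskip\noindent\textit{Step 2: If $0<p<\rho[w^{(q)}]$, then $\bb P_q(\rho(H_\sigma)\geq p)>0$.}
Write $w=w^{(q)}$. By \eqref{two} and Minkowski's inequality, $D_\sigma(I)^2$ has mean at least $\frac1{10}D_w(I)^2$ and $L^2$-norm at most $2D_w(I)^2$. The Paley--Zygmund inequality gives
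\[
\bb P_q\big(D_\sigma(I)^2\geq\tfrac1{20}D_w(I)^2\big)\geq2\delta,\qquad\delta:=\tfrac1{3200}.
\]
Put $Z_p(\sigma):=\sum_{I\in\mathcal D}D_\sigma(I)^p$; each summand is continuous in $\sigma$. Suppose that $\rho(H_\sigma)<p$ almost surely. By Lemmas~\ref{count} and~\ref{dyad}, $Z_p$ is then almost surely finite. So it is bounded by some $M$ on an event of probability at least $1-\delta$. Integration over this event gives
\[
M\geq\delta\,20^{-p/2}\sum_{I\in\mathcal D}D_w(I)^p,
\]
which contradicts $p<\rho[w]$.

\medskip\noindent\textit{Step 3: Items $(i)$ and $(ii)$.}
The number $\kappa_\sigma(r;I)$ depends only on the signs at the interior nodes of $I$. By (K1) and (K2), changing finitely many signs therefore does not change $\rho(H_\sigma)$.

The inequality in $(i)$ follows from \eqref{det}. Let $0<p<\rho[w^{(1)}]$. By Step~2, applied with a slightly larger exponent, some $\sigma$ has $\rho(H_\sigma)>p$. The $G_\delta$-set $\{Z_p=\infty\}$ contains all finite modifications of this $\sigma$, so it is dense. On it we have $\rho(H_\sigma)\geq p$. Intersecting over rational $p$ proves $(i)$.

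By Kolmogorov's zero--one law, $\rho(H_\sigma)$ is $\bb P_2$-almost surely constant. By Step~2 the constant is at least $\rho[w^{(2)}]$. For $\rho[w^{(2)}]<p\leq2$, Jensen's inequality and \eqref{two} give $\bb E_2Z_p\leq2\sum_{I\in\mathcal D}D_{w^{(2)}}(I)^p<\infty$. This proves $(ii)$.

\medskip\noindent\textit{Step 4: Intermediate values.}
Let $\rho(H_{\sigma'})<d<\rho(H_{\sigma''})$, and put
\[
M(m,n):=\sup_{r\geq1}r^{-d}\kappa_{\sigma''}(r;[x_m,x_n]).
\]
By (K1) and (K2) we have $M(m,m+1)=0$ and $M(m,n+1)\leq M(m,n)+1$. Also $\kappa_{\sigma''}(r)\leq m+1+r^d\sup_nM(m,n)$, so this supremum is infinite. Hence we can choose $m_1<n_1<m_2<n_2<\dots$ with
\[
L-x_{m_i}\leq2^{-i},\qquad1<M(m_i,n_i)\leq2.
\]
Let $\sigma$ agree with $\sigma''$ on the index ranges $[m_i,n_i)$, and with $\sigma'$ elsewhere. For each $i$ there is $r_i$ with $\kappa_\sigma(r_i;[x_{m_i},x_{n_i}])>r_i^d$, and $r_i\geq2^i$ by (K1). So $\rho(H_\sigma)\geq d$. Cutting at the first ${\rm O}(\ln r)$ of the points $x_{m_i},x_{n_i}$ gives $\kappa_\sigma(r)={\rm O}((r^d+\kappa_{\sigma'}(r))\ln r)$. Thus $\rho(H_\sigma)=d$.

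\medskip\noindent\textit{Step 5: The endpoints.}
The supremum of the orders is attained by $(i)$. Let $d$ be their infimum. Choose $\sigma^i\in\Sigma$ and $R_i\geq2^i$ with $\kappa_{\sigma^i}(r)\leq r^{d+1/i}$ for $r\geq R_i$. Choose $m_1<m_2<\dots$ with $L-x_{m_i}\leq1/R_i$, and let $\sigma$ agree with $\sigma^i$ on $[m_i,m_{i+1})$. Then $\kappa_\sigma(r;[x_{m_i},x_{m_{i+1}}])\leq r^{d+1/i}$ for all $r$, since the left side vanishes for $r<R_i$. For each fixed $i$, (K2) now gives $\kappa_\sigma(r)\leq m_i+{\rm O}(r^{d+1/i}\ln r)$. So $\rho(H_\sigma)=d$, and $(iii)$ is proved.\qed

\subsection{Data of power type}

\begin{corollary}\label{pow}
Let $l_n\asymp n^{-\alpha}$ and $\theta_n\asymp n^{-\beta}$ with $\alpha>1$, $\beta>0$. Then, for $q=1,2$,
\[
\rho[w^{(q)}]=
\begin{cases}
\dfrac1{\alpha+\beta},&\alpha+\beta\geq1+\frac1q,\\[3mm]
\dfrac{1-q\beta}{\alpha-q\beta},&\alpha+\beta<1+\frac1q.
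\end{cases}
\]
The orders $\rho(H_\sigma)$ fill the interval $\big[\frac1{\alpha+\beta},\rho[w^{(1)}]\big]$.
\end{corollary}

\noindent
For $\alpha=\frac98$ and $\beta=\frac18$, say, the orders fill $[\frac45,\frac78]$, and the almost sure order is $\frac67$. The two endpoints in the corollary appear as bounds in \cite{PRoW}, and their sharpness is \cite[Theorem~1.2]{R1}. Intermediate growth is predicted in \cite[Remark~1.3]{R1}; the corollary confirms this on the scale of order.

\begin{proof}
Write $w=w^{(q)}$. For large $n$ and $n\leq j<k<2n$ we have $w_{jk}\asymp\min\{1,(k-j)^{1/q}n^{-\beta}\}$. So a union of $m\geq2$ consecutive intervals $[x_{j-1},x_j]$ in $B_n$ has
\[
D_w\asymp mn^{-\alpha}\min\{1,m^{1/q}n^{-\beta}\}.
\]
For $m\asymp n^{1-t}$ this is $\asymp n^{-f(t)}$, where $f(t):=\alpha-1+t+(\beta-\frac{1-t}q)_+$. There are $\asymp n^t$ non-overlapping unions of this size. Hence $\rho[w]\geq d:=\max_{0\leq t\leq1}t/f(t)$.

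Conversely, if $\kappa_w(r;B_n)=n^t$, one of the counted intervals has at most $n^{1-t}$ interior nodes. Then $r\gtrsim n^{f(t)}$, so $\kappa_w(r;B_n)\lesssim r^d$. Since $L-x_n\lesssim n^{1-\alpha}$, summing over dyadic $n$ as in \S2.2 gives $\rho[w]\leq d$. As in Lemma~\ref{var}, the maximum is attained at $t=1$ if $\alpha+\beta\geq1+\frac1q$, and at $t=1-q\beta$ otherwise.

The case $m=2$ does not depend on the signs, and gives $\rho(H_\sigma)\geq\frac1{\alpha+\beta}$ for all $\sigma$. Now, inside each $B_n$ with $n=2^i$ large, choose every sign opposite to that of the sum of the preceding steps in $B_n$. Then $|\phi_j-\phi_k|\lesssim n^{-\beta}$ there. The upper estimate above applies with $1/q$ replaced by $0$, and gives $\rho(H_\sigma)\leq\frac1{\alpha+\beta}$. Theorem~\ref{B} completes the proof.
\end{proof}

\section{Prescribed asymptotics of the moments and Liv\v sic's bound}

Odd moments may vanish, so we measure perturbations of a moment sequence $s$ against
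\[
\bar s_{2n}:=s_{2n},\qquad\bar s_{2n+1}:=\sqrt{s_{2n}s_{2n+2}}.
\]
If $s'_n-s_n={\rm o}(\bar s_n)$, then $\Liv(s')=\Liv(s)$. By \eqref{liv}, an indeterminate $s'$ of this kind has $\rho(s')\in[\Liv(s),1]$. We show that all these values occur.

\begin{theorem}\label{C}
Let $s$ be an indeterminate moment sequence with $\rho(s)>0$. For each $d\in[\Liv(s),1]$ and $\epsilon>0$ there is an indeterminate moment sequence $s'$ with
\[
\rho(s')=d,\qquad|s'_n-s_n|\leq\epsilon\bar s_n\ \text{ for all }n,\qquad s'_n-s_n={\rm o}(\bar s_n).
\]
If all odd moments of $s$ vanish, the same can be arranged for $s'$.
\end{theorem}

\noindent
We use the following classical facts, cf.\ \cite[Chapters~2 and~3]{Akh} and \cite{BP}. Let $\mu$ be any measure with moments $s$, and let $P_n$ be its orthonormal polynomials. Put
\[
K_s(z)=K_\mu(z):=\sum_{n=0}^\infty|P_n(z)|^2=\sup\big\{|p(z)|^2:p\in\bb C[z],\ \|p\|_{L^2(\mu)}\leq1\big\}.
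\]
\begin{enumerate}[(M1)]
\item The sequence $s$ is indeterminate if and only if $K_s$ is finite at some nonreal point. In that case $K_s$ is locally bounded, $\int_{\bb R}\frac{(\ln K_s(x))_+}{1+x^2}\,dx<\infty$, and $\rho(s)$ is the infimum of all $\tau>0$ with $\ln K_s(z)\leq C_\tau(1+|z|)^\tau$ on $\bb C$.
\item An indeterminate $s$ has a unique N-extremal solution $\mu=\sum_xm_x\delta_x$ with an atom at $0$. Its atoms are the zeros of one entry of the Nevanlinna matrix, and the polynomials are dense in $L^2(\mu)$. It is symmetric if the odd moments vanish.
\end{enumerate}
The entries have exponential type zero. By Hadamard's theorem, the convergence exponent of the atoms in (M2) therefore equals $\rho(s)$.

\begin{remark}\label{logn}
The hypothesis $\rho(s)>0$ cannot be omitted. For $s_n=e^{n^2/2}$ we have $\bar s_n\asymp s_n$ and $s_{j+k}/\sqrt{s_{2j}s_{2k}}=e^{-(j-k)^2/2}$. This Toeplitz matrix has a continuous symbol, which is positive by Poisson summation. So it is bounded and boundedly invertible on $\ell^2$. If $|s'_n-s_n|\leq\epsilon\bar s_n$, the matrix $(s'_{j+k}/\sqrt{s_{2j}s_{2k}})$ differs from it by ${\rm O}(\epsilon)$ in norm. For small $\epsilon$ we get $K_{s'}(z)\asymp\sum|z|^{2n}/s_{2n}$, and so $\rho(s')=0$.
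\end{remark}

\noindent
In the proof we remove infinitely many atoms from $\mu$, an operation familiar from the work of Berg and Dur\'an \cite{BD} on the index of determinacy. We then add a small density which dictates the order. The point is that there are atoms whose removal hardly affects any moment.

Put $T(x):=\sup_nx^{2n}/s_{2n}$ for $x\in\bb R$. Then
\begin{equation}\label{T}
1/s_0\leq T(x)\leq K_s(x),\qquad|x|^n\leq T(x)\,\bar s_n\quad(n\geq0).
\end{equation}

\begin{lemma}\label{atoms}
If $\rho(s)>0$, the measure in {\rm(M2)} satisfies $\inf_xm_xT(x)=0$, where $x$ runs through its atoms.
\end{lemma}
\begin{proof}
The numbers $a_n:=s_{2n+2}/s_{2n}$ increase to $\infty$, since $(s_{2n})$ is log-convex and $\mu$ has unbounded support. Consider the probability vectors $\pi_n(x):=m_xx^{2n}/s_{2n}$. They satisfy $\pi_{n+1}(x)=\pi_n(x)x^2/a_n$. By the Cauchy--Schwarz inequality,
\[
\|\pi_{n+1}-\pi_n\|_1^2\leq\sum_x\pi_n(x)\Big(\frac{x^2}{a_n}-1\Big)^2=\frac{a_{n+1}}{a_n}-1.
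\]
The left side is also at most $4$, and $\min\{4,u-1\}\leq4\ln u$ for $u\geq1$. Hence
\[
\|\pi_{n+1}-\pi_n\|_1\leq2\sqrt{\ln(a_{n+1}/a_n)}.
\]
Let $r^2>a_0$, and let $N\geq1$ be minimal with $a_N\geq r^2$. For $|x|\leq r$, the sequence $\pi_n(x)$ is nonincreasing from $n=N$ on. Thus
\[
m_xT(x)=\max_{n\leq N}\pi_n(x)\leq\pi_0(x)+\pi_N(x)+\sum_{n=0}^{N-2}|\pi_{n+1}(x)-\pi_n(x)|.
\]
Sum over $x$, and use the Cauchy--Schwarz inequality and $a_{N-1}<r^2$. This gives
\begin{equation}\label{sq}
\sum_{|x|\leq r}m_xT(x)\leq2+2\sqrt{N\ln(r^2/a_0)}.
\end{equation}
Since $s_{2N}=s_0a_0\cdots a_{N-1}\leq s_0r^{2N}$, we have $e^{2N}\leq s_0T(er)\leq s_0K_s(er)$. By (M1), the right side of \eqref{sq} is therefore ${\rm O}(r^\tau)$ for every $\tau>\rho(s)/2$. If $m_xT(x)$ had a positive lower bound, the convergence exponent of the atoms would be at most $\rho(s)/2$. But it equals $\rho(s)>0$.
\end{proof}

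\begin{proof}[Proof of Theorem~\ref{C}]
\textit{Step 1: The perturbation.}
Let $\mu$ be as in (M2). By Lemma~\ref{atoms} there is an infinite set $X$ of atoms with $\sum_{x\in X}m_xT(x)\leq\epsilon/2$. If $\mu$ is symmetric, we take $X=-X$. Let $\mu_0$ be the restriction of $\mu$ to $\bb R\setminus X$. Define
\[
Q(x):=\ln\Big(\frac{2\pi}\epsilon(1+x^2)T(2x)\Big)+\frac{|x|^d}{\ln^2(e+|x|)},
\]
and let $\nu$ be the symmetric measure with density $e^{-Q}$. By \eqref{T} we have $|x|^n\leq2^{-n}T(2x)\bar s_n$, and hence
\[
\int|x|^n\,d\nu\leq\frac\epsilon2\,2^{-n}\bar s_n.
\]
By \eqref{T} again, $\sum_{x\in X}m_x|x|^n/\bar s_n\leq\epsilon/2$, and this sum tends to $0$ by dominated convergence. So the moment sequence $s'$ of $\mu':=\mu_0+\nu$ satisfies the asserted estimates, and the symmetry statement holds.

\medskip\noindent\textit{Step 2: $s'$ is indeterminate and $\rho(s')\leq d$.}
We use Krein's argument with the Poisson integral $\mathcal P$. By (M1) and \eqref{T}, $\int\frac{|Q(x)|}{1+x^2}\,dx<\infty$. For a polynomial $p\neq0$ and nonreal $z$, subharmonicity and Jensen's inequality give
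\[
\ln|p(z)|^2\leq\mathcal P\big[\ln(|p|^2e^{-Q})\big](z)+\mathcal P[Q](z)
\leq\ln\frac{\|p\|_{L^2(\nu)}^2}{\pi|\operatorname{Im}z|}+\mathcal P[Q](z).
\]
Thus $K_{s'}(z)\leq K_\nu(z)<\infty$. By (M1) both $s'$ and $\nu$ are indeterminate, and $K_\nu$ is finite everywhere.

The bound $\rho(s')\leq d$ is trivial for $d=1$. Otherwise let $d<\tau<1$. As $\tau>\Liv(s)$, we have $s_{2n}\geq n^{2n/\tau}$ for large $n$, and so $\ln T(x)\leq C(1+|x|)^\tau$. A bound of the same form holds for $Q$, and hence for $\mathcal P[Q]$. Consequently
\[
|p(z)|\leq|\operatorname{Im}z|^{-1/2}\,e^{C'(1+|z|)^\tau}\,\|p\|_{L^2(\nu)}.
\]
The integrals of $|\operatorname{Im}z|^{-1/2}$ over discs of radius $1$ are uniformly bounded. The sub-mean value property of $|p|$ thus yields $\ln K_\nu(z)\leq C''(1+|z|)^\tau$ on all of $\bb C$. So $\rho(s')\leq\tau$.

\medskip\noindent\textit{Step 3: $\rho(s')\geq d$.}
We show that
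\begin{equation}\label{div}
\int K_{s'}\,d\nu=\infty.
\end{equation}
This suffices: the density of $\nu$ is $\lesssim\exp(-|x|^d/\ln^2(e+|x|))$, so $\rho(s')<d$ would make the integral finite.

Fix $M\in\bb N$ and distinct points $y_1,\dots,y_M\in X$. For $\delta>0$, (M2) provides polynomials $p_i$ with $\|p_i-\mathbf 1_{\{y_i\}}\|_{L^2(\mu)}\leq\delta$. If $p=\sum c_ip_i$ with $\sum|c_i|^2=1$, then
\[
\|p\|_{L^2(\mu_0)}^2\leq M\delta^2,\qquad m_{y_i}|p(y_i)-c_i|^2\leq M\delta^2.
\]
For small $\delta$, uniformly in $(c_i)$, it follows that
\[
\frac12\leq\sum_i|p(y_i)|^2\leq\|p\|_{L^2(\nu)}^2\sum_iK_\nu(y_i).
\]
The last sum does not depend on $\delta$. For small enough $\delta$, the $p_i$ therefore span an $M$-dimensional space on which $\|p\|_{L^2(\mu_0)}\leq\|p\|_{L^2(\nu)}$. Let $f_1,\dots,f_M$ be a basis of this space which is orthonormal in $L^2(\mu')$. Bessel's inequality gives $\sum|f_i|^2\leq K_{s'}$, and so
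\[
M=\sum_i\|f_i\|_{L^2(\mu')}^2\leq2\sum_i\|f_i\|_{L^2(\nu)}^2\leq2\int K_{s'}\,d\nu.
\]
Since $M$ was arbitrary, \eqref{div} follows.
\end{proof}

\begin{remark}
Between $\Liv(s)$ and $\rho(s)$ lies the lower bound of Berg and Szwarc \cite{BS}, formed from the leading coefficients of the $P_n$. It is asked at the end of \cite{PRoW} whether this bound can exceed $\Liv(s)$. It does so for the Hamiltonian $H_3$ of \cite[Theorem~3.1]{PRoW}. There $\phi_n=n\frac\pi2$, and for $n\geq2$ the length $l_n$ equals $(n\ln^2n)^{-\beta}$ if $3\mid n$ and $(n\ln^2n)^{-\alpha}$ otherwise, with $1\leq\alpha<\beta$. By that theorem the Berg--Szwarc bound is $3/(2\alpha+\beta)$.

The Jacobi matrix has zero diagonal. By \eqref{jac}, $b_k\to\infty$ and $b_k\leq k^{(\alpha+\beta)/2+{\rm o}(1)}$, with equality for $3\mid k$. Now $s_{2n}/s_0$ is the sum, over at most $4^n$ Dyck paths of length $2n$, of the products of the $b_k$ along the path. This gives $\ln s_{2n}\leq(\alpha+\beta+{\rm o}(1))\,n\ln n$. The path which climbs to an edge $k\sim n/\ln n$ with $3\mid k$, oscillates on it, and then descends gives the reverse inequality. Hence $\Liv(s)=2/(\alpha+\beta)<3/(2\alpha+\beta)$.
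\end{remark}

\noindent
Two questions are not settled here. We have no formula for the left endpoint in Theorem~\ref{B} for general data. Nor have we determined which sequences of order zero satisfy the conclusion of Theorem~\ref{C}; by Remark~\ref{logn}, not all of them do.

\end{document}
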